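\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand\ZZ{{\mathbb Z}}
\newcommand\CC{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\calO{{\mathcal O}}
\newcommand\calH{{\mathcal H}}
\newcommand\calL{{\mathcal L}}
\newcommand\acirc{{\mathring a}}
\newcommand\dcirc{{\mathring\delta}}
\newcommand\Dem{\widetilde{\prod}}
\newcommand\defn[1]{{\bf #1}}

\begin{document}

\title[Structure constants from a reflected Schubert variety]
{Schubert structure constants from\\ a reflected Schubert variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Goldin--Knutson formul\ae\ for products of
Schubert classes in the equivariant cohomology and $K$-theory of a Kac--Moody
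flag variety. Integrating the product over a reflected Schubert variety
$rX^w$ in two ways gives a recurrence, and the formul\ae\ are its iterate.
One calculation covers cohomology and both bases of $K$-theory, with no use of
fixed-point localization or of a Hecke-algebra model for the cohomology ring.
As a by-product, we prove the braid relations that Goldin and Knutson
conjectured for their Schubert structure operators.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction and the main theorems}

Let $G$ be a complex reductive or Kac--Moody group, with Borel subgroup $B$,
maximal torus $T\leq B$ and Weyl group $W$. The (thin) \defn{flag variety}
$G/B$ is the union of the finite-dimensional projective varieties
$X^w:=\overline{BwB}/B$, $w\in W$. Our coefficient rings are
$H_T^*=\mathrm{Sym}(T^*)$ and $K_T^*=\bigoplus_{\lambda\in T^*}\ZZ e^\lambda$,
where $T^*$ is the weight lattice. Notation and signs follow \cite{GK}.
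In particular, for a simple root $\alpha$ with reflection $r_\alpha$, the
tangent line to $X^{r_\alpha}$ at $B/B$ has weight $-\alpha$.

\subsection{Operators on the coefficient rings}

Each simple root gives a \defn{divided difference operator} on $H_T^*$ and two
\defn{Demazure operators} on $K_T^*$:
$$
\partial_\alpha f=\frac{f-r_\alpha f}{\alpha},\qquad
\delta_\alpha f=\frac{f-e^{-\alpha}\,r_\alpha f}{1-e^{-\alpha}},\qquad
\dcirc_\alpha f=\frac{f-r_\alpha f}{1-e^{-\alpha}}.
$$
Straight from these definitions,
\begin{equation}\label{eq:absorb}
\partial_\alpha r_\alpha=-\partial_\alpha=r_\alpha(-\partial_\alpha),\qquad
r_\alpha\delta_\alpha=\delta_\alpha,\qquad
e^\alpha r_\alpha\dcirc_\alpha=\dcirc_\alpha .
\end{equation}

\subsection{Three pairs of dual bases}\label{ssec:bases}

The classes $[X^w]$ are an $H_T^*$-basis of $H^T_*(G/B)$. The module
$K^T_*(G/B)$ has the basis $\{[\calO_{X^w}]\}$, and also the basis
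$\{[I_{X^w}]\}$, where $I_{X^w}\subset\calO_{X^w}$ is the ideal sheaf of
$\bigcup_{v<w}X^v$. Cap product and pushforward to a point give a pairing
$\langle\,,\rangle$ that makes ($K$-)cohomology the dual of ($K$-)homology.
The \defn{Schubert classes} $S_w$, $\xi^\circ_w$, $\xi_w$ are by definition
the bases dual to $[X^w]$, $[\calO_{X^w}]$, $[I_{X^w}]$ respectively.
When $W$ is infinite, expansions in these dual bases may be infinite.
General references are \cite{KK86,KK90,Kumar}.

In $K$-theory we use two standard facts about Schubert varieties. Neither
concerns multiplication, and both also underlie the proof in \cite{GK}.
First, $X^w$ has rational singularities \cite[Theorem 8.2.2]{Kumar}: a
resolution $f:\widetilde X\to X^w$ satisfies
$Rf_*\calO_{\widetilde X}=\calO_{X^w}$. Second, the two bases are related by
M\"obius inversion on Bruhat order (see \cite[\S4.3]{BrionLectures},
\cite{KnutsonMobius}):
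\begin{equation}\label{eq:mobius}
(-1)^{\ell(w)}[I_{X^w}]=\sum_{v\leq w}(-1)^{\ell(v)}[\calO_{X^v}].
\end{equation}

\subsection{The product formul\ae}

The structure constants of the three bases are
$$
c_{uv}^w=\langle S_uS_v,[X^w]\rangle,\qquad
\acirc_{uv}^w=\langle \xi^\circ_u\xi^\circ_v,[\calO_{X^w}]\rangle,\qquad
a_{uv}^w=\langle \xi_u\xi_v,[I_{X^w}]\rangle .
$$
A \defn{subword} $R\subset Q$ of a word $Q$ in the simple reflections is a set
of positions in $Q$. It has an ordinary product $\prod R$ and a Demazure
product $\Dem R$. The letter in position $q$ is $r_q$, with simple root
$\alpha_q$, and products of operators over $q\in Q$ are written in the order of
$Q$. The bracket $[\tau]$ is $1$ or $0$ according as the statement $\tau$ holds
or fails.

\begin{Theorem}[Goldin--Knutson {\cite[Theorem 1]{GK}}]\label{thm:main}
If $Q$ is a reduced word for $w$, then
\begin{align*}
c_{uv}^w&=\sum_{\substack{R,S\subset Q\text{ reduced}\\ \prod R=u,\ \prod S=v}}
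 \Big(\prod_{q\in Q}\alpha_q^{[q\in R\cap S]}\,
 \partial_q^{[q\notin R\cup S]}\,r_q\Big)\cdot1\\
&=\sum_{\substack{R,S\subset Q\text{ reduced}\\ \prod R=u,\ \prod S=v}}
 \Big(\prod_{q\in Q}\alpha_q^{[q\in R\cap S]}\,r_q\,
 (-\partial_q)^{[q\notin R\cup S]}\Big)\cdot1 .
\end{align*}
If $Q$ is any word with $\Dem Q=w$, then
\begin{align*}
\acirc_{uv}^w&=\sum_{R,S}
 \Big(\prod_{q\in Q}(e^{-\alpha_q})^{[q\notin R\cap S]}
 (1-e^{-\alpha_q})^{[q\in R\cap S]}\,r_q\,
 (-\delta_q)^{[q\notin R\cup S]}\Big)\cdot1,\\
a_{uv}^w&=(-1)^{\ell(u)+\ell(v)-\ell(w)}\sum_{R,S}(-1)^{|Q|-|R|-|S|}\\
&\qquad\quad\times\Big(\prod_{q\in Q}(e^{\alpha_q})^{[q\notin R\cup S]}
 (1-e^{-\alpha_q})^{[q\in R\cap S]}\,r_q\,
 (-\dcirc_q)^{[q\notin R\cup S]}\Big)\cdot1,
\end{align*}
both sums being over all $R,S\subset Q$ with $\Dem R=u$ and $\Dem S=v$.
\end{Theorem}

{\em Example.} Suppose $r_1\cdot\alpha_2=\alpha_2+m\alpha_1$, and take
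$Q=1\,2$ and $u=v=r_2$. Both $R$ and $S$ must consist of the second letter, so
$$
c_{uv}^{r_1r_2}=-\partial_1\alpha_2=m,\qquad
a_{uv}^{r_1r_2}=-\dcirc_1(1-e^{-\alpha_2})
=e^{-\alpha_2}\sum_{j=0}^{m-1}e^{-j\alpha_1}.
$$

\subsection{Relations among the structure operators}

Let $\calH$ be the ring with $\ZZ$-basis $\{h_w\}_{w\in W}$ in which
$h_\alpha:=h_{r_\alpha}$ multiplies as follows. If $r_\alpha w>w$ then
$h_\alpha h_w=h_{r_\alpha w}$. Otherwise $h_\alpha h_w$ is $0$ when we work in
cohomology, and $h_w$ when we work in $K$-theory. These are the nil and zero
Hecke algebras of \cite{GK}, where $h_\alpha$ is written $\partial_\alpha$,
$\delta_\alpha$ or $\dcirc_\alpha$. The \defn{Schubert structure operators} are
\begin{align*}
L^\alpha&=-\partial_\alpha\otimes1\otimes1
 +r_\alpha\otimes(h_\alpha\otimes1+1\otimes h_\alpha)
 +\alpha r_\alpha\otimes h_\alpha\otimes h_\alpha,\\
\Lambda^\alpha_\circ&=-e^{-\alpha}\delta_\alpha\otimes1\otimes1
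 +e^{-\alpha}r_\alpha\otimes(h_\alpha\otimes1+1\otimes h_\alpha)
 +(1-e^{-\alpha})r_\alpha\otimes h_\alpha\otimes h_\alpha,\\
\Lambda^\alpha&=\dcirc_\alpha\otimes1\otimes1
 +r_\alpha\otimes(h_\alpha\otimes1+1\otimes h_\alpha)
 -(1-e^{-\alpha})r_\alpha\otimes h_\alpha\otimes h_\alpha,
\end{align*}
where we have shortened the first terms using \eqref{eq:absorb}. They lie in
$F[W]\otimes_\ZZ\calH\otimes_\ZZ\calH$, where $F$ is the fraction field of the
coefficient ring and $F[W]$ is the group algebra twisted by $wf=(w\cdot f)w$.

\begin{Theorem}\label{thm:braid}
For every $G$, each of the families $\{L^\alpha\}$, $\{\Lambda^\alpha_\circ\}$,
$\{\Lambda^\alpha\}$ satisfies all the braid relations of $W$. Moreover
$(L^\alpha)^2=0$, while $\Lambda^\alpha_\circ$ and $\Lambda^\alpha$ are
idempotent.
\end{Theorem}

The quadratic relations, the simply-laced braid relations, and the doubly-laced
one for $L^\alpha$ make up \cite[Theorem 2]{GK}, proved there partly by
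computer. The remaining cases are conjectured there.

\medskip

We know of two earlier routes to Theorem \ref{thm:main}. The original one
\cite{GK}, adapted to other classes by Su \cite{Su}, pulls back to a
Bott--Samelson manifold. It needs the fixed-point restrictions of the dual
bases on that manifold, a four-case induction for their products, and the
topology of subword complexes. The shorter route is that of Goldin and Zhong
\cite{GZ}, written for finite root systems; see also \cite{BR,RZ}. It proves an
iterated Leibniz rule in $F[W]$, converts this into a coproduct formula, and
dualizes. It then relies on theorems \cite{KK86,KK90,CZZ} that identify the
dual algebra with the ($K$-)cohomology ring, and on the identification of its
bases with Schubert classes.

The proof below needs no auxiliary ring, so there is nothing to construct and
nothing to identify. It consists of a linear relation coming from the
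coordinate function on $\PP^1$ (Lemma \ref{lem:reflect}) and the single equation
\eqref{eq:twoways}. It does not use Theorem \ref{thm:braid}.

The ingredients have a history. Lemma \ref{lem:reflect} is the known
description of the left Weyl group action; see
\cite{BrionChow,KnutsonRecurrence,MNS} for finite type. We include a proof.
Recurrences like Proposition \ref{prop:rec} go back to Kostant and Kumar
(\cite[p.~219]{KK86} and \cite[p.~565]{KK90}, as is pointed out in \cite{GK}),
and the one-letter Leibniz rule of \cite[\S3]{GZ} is an algebraic counterpart.
Left operators are used to produce related recurrences in \cite[\S3]{FGLX}.
Goldin and Knutson deduce the cohomological recurrence {\em from} their theorem
in \cite[\S5]{GK}, and remark that its source is the left action of $N(T)$.
They also suggest the signed basis $(-1)^{\ell(w)}\xi_w$ used below.
What we add is a direct derivation of the recurrence from that action, for all
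three bases at once, which lets the implication run in the other direction.

\section{Ingredients of the proof}\label{sec:ingredients}

To treat the three cases together, fix one row of the following table.
$$
\renewcommand\arraystretch{1.35}
\begin{array}{c|c|c|c|c|c}
 & Z_w & \sigma_w & C_{uv}^w & p & x\\ \hline
(H) & [X^w] & S_w & c_{uv}^w & 1 & \alpha\\
(\calO) & [\calO_{X^w}] & \xi^\circ_w & \acirc_{uv}^w
   & e^{-\alpha} & 1-e^{-\alpha}\\
(I) & (-1)^{\ell(w)}[I_{X^w}] & (-1)^{\ell(w)}\xi_w
   & (-1)^{\ell(u)+\ell(v)-\ell(w)}a_{uv}^w & 1 & e^{-\alpha}-1
\end{array}
$$
In each row $\{\sigma_w\}$ is dual to $\{Z_w\}$, and
$C_{uv}^w=\langle\sigma_u\sigma_v,Z_w\rangle$. The scalars $p$ and $x$ are
attached to a simple reflection $r=r_\alpha$.

Put $r*w:=rw$ if $rw>w$. If $rw<w$, put $r*w:=w$ in rows $(\calO)$ and $(I)$,
and $r*w:=\bot$ in row $(H)$. Here $\bot$ is a symbol outside $W$, with
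$r*\bot:=\bot$ and $Z_\bot:=0$. For a word $Q$, let $Q*e$ be the result of
applying its letters in this way, last letter first, to the identity $e\in W$.
For $w\in W$, the equation $Q*e=w$ then says in row $(H)$ that $Q$ is a reduced
word for $w$, and in the other rows that $\Dem Q=w$.

Left multiplication by $n\in N(T)$ is an automorphism of $G/B$ that carries the
action of $t\in T$ to that of $ntn^{-1}$. By transport of structure, $W$
therefore acts on equivariant ($K$-)homology and ($K$-)cohomology, semilinearly
over the coefficient ring. The action preserves products, satisfies
$\langle r\gamma,rZ\rangle=r\cdot\langle\gamma,Z\rangle$, and has
$r[X^w]=[rX^w]$ and $r[\calO_{X^w}]=[\calO_{rX^w}]$.

\begin{Lemma}\label{lem:reflect}
For every simple reflection $r$ and every $w\in W$,
$$ rZ_w=p\,Z_w+x\,Z_{r*w}. $$
\end{Lemma}

This is proved in \S\ref{sec:lemma}. Define three operators on the coefficient
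ring by
$$
M_r(0):=x^{-1}(p^2r-p),\qquad M_r(1):=p\,r,\qquad M_r(2):=x\,r.
$$
Explicitly, they are
\begin{equation}\label{eq:M}
\renewcommand\arraystretch{1.35}
\begin{array}{c|c|c|c}
 & M_r(0) & M_r(1) & M_r(2)\\ \hline
(H) & -\partial_\alpha & r & \alpha\,r\\
(\calO) & -e^{-\alpha}\delta_\alpha & e^{-\alpha}r & (1-e^{-\alpha})\,r\\
(I) & \dcirc_\alpha & r & -(1-e^{-\alpha})\,r
\end{array}
\end{equation}

\begin{Proposition}\label{prop:rec}
For every simple reflection $r$ and all $u,v,w\in W$,
$$
C_{uv}^{r*w}=M_r(0)\,C_{uv}^w
+\sum_{s:\ r*s=u}M_r(1)\,C_{sv}^w
+\sum_{t:\ r*t=v}M_r(1)\,C_{ut}^w
+\sum_{\substack{s:\ r*s=u\\ t:\ r*t=v}}M_r(2)\,C_{st}^w .
$$
\end{Proposition}

\begin{proof}
By transport of structure, $\{r\sigma_s\}$ is the basis dual to $\{rZ_s\}$,
and its structure constants are $r\cdot C_{st}^w$. By Lemma \ref{lem:reflect},
the coefficient of $r\sigma_s$ in $\sigma_u$ is
$$ \langle\sigma_u,rZ_s\rangle=p\,[s=u]+x\,[r*s=u], $$
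which vanishes unless $s\in\{u,ru\}$. Now compute
$\langle\sigma_u\sigma_v,rZ_w\rangle$ in two ways: by expanding $rZ_w$ in the
original basis, and by expanding $\sigma_u$ and $\sigma_v$ in the reflected one.
This gives
\begin{equation}\label{eq:twoways}
p\,C_{uv}^w+x\,C_{uv}^{r*w}
=\sum_{s,t\in W}\big(p[s=u]+x[r*s=u]\big)\big(p[t=v]+x[r*t=v]\big)\;
 r\cdot C_{st}^w .
\end{equation}
Subtract $p\,C_{uv}^w$ and divide by $x$, a nonzero element of a domain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We claim that whenever $Q*e=w\in W$,
\begin{equation}\label{eq:uniform}
C_{uv}^w=\sum_{\substack{R,S\subset Q\\ R*e=u,\ S*e=v}}
\Big(\prod_{q\in Q}M_{r_q}(k_q)\Big)\cdot1,
\qquad\text{where } k_q:=[q\in R]+[q\in S].
\end{equation}
Pairing with $Z_e$ is restriction to the point $B/B$, hence multiplicative.
So $C_{uv}^e=[u=e][v=e]$, which is the claim for the empty word.

If $Q=rQ_0$, sort the pairs $(R,S)$ by whether the first letter lies in
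neither, in $R$ only, in $S$ only, or in both. A subword $rR_0$ has
$(rR_0)*e=u$ exactly when $s:=R_0*e$ satisfies $r*s=u$. So, by the claim for
$Q_0$, the four partial sums are the four terms of Proposition \ref{prop:rec},
applied with $Q_0*e$ in place of $w$. This proves \eqref{eq:uniform} by
induction.

Finally, \eqref{eq:M} and \eqref{eq:absorb} show that $M_{r_q}(k_q)$ is the
$q$th factor in Theorem \ref{thm:main}, in both formul\ae\ for $c_{uv}^w$ and in
the formula for $\acirc_{uv}^w$. In the formula for $a_{uv}^w$ it is the $q$th
factor times $(-1)^{1-k_q}$, and these signs multiply to $(-1)^{|Q|-|R|-|S|}$.
\end{proof}

\section{The structure operators}\label{sec:operators}

In rows $(H)$, $(\calO)$, $(I)$ respectively, the operators $L^\alpha$,
$\Lambda^\alpha_\circ$, $\Lambda^\alpha$ are
$$
\calL_r:=M_r(0)\otimes1\otimes1
+M_r(1)\otimes(h_\alpha\otimes1+1\otimes h_\alpha)
+M_r(2)\otimes h_\alpha\otimes h_\alpha .
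$$
We show that $\calL_r$ is a single divided difference, taken with respect to
the diagonal action of $W$ on a tensor square. That diagonal action is the idea
behind the coproduct of \cite{KK86,KK90}; compare also
\cite[Proposition 2]{GK}.

\begin{proof}[Proof of Theorem \ref{thm:braid}]
All the stated relations follow once we know that $\prod_{q\in Q}\calL_{r_q}$
depends only on $Q*e$, and is zero when $Q*e=\bot$.

We first prove this for the elements $D_r:=x^{-1}(r-p)$ of $F[W]$.
The semilinear action of $W$ makes $V:=\bigoplus_wF\,Z_w$ an $F[W]$-module.
Lemma \ref{lem:reflect} says that $D_rZ_w=Z_{r*w}$, so
$D_Q:=\prod_{q\in Q}D_{r_q}$ sends $Z_e$ to $Z_{Q*e}$. It remains to see that
the $F$-linear map $F[W]\to V$, $A\mapsto AZ_e$, is injective. The span of the
finitely many $w$ with $\ell(w)\leq n$ contains every $D_Q$ with $|Q|\leq n$.
Its image thus contains the equally many independent vectors $Z_w$ with
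$\ell(w)\leq n$. So the map is injective on this span, for every $n$.

Now let $W$ act diagonally on $V\otimes_FV$, making it an $F[W]$-module too.
For $f\in F$, Lemma \ref{lem:reflect} gives
$$
D_r(f\,Z_s\otimes Z_t)=
\frac{(r\cdot f)\,(pZ_s+xZ_{r*s})\otimes(pZ_t+xZ_{r*t})-pf\,Z_s\otimes Z_t}{x}.
$$
Under the identification $f\,Z_s\otimes Z_t\leftrightarrow f\otimes h_s\otimes h_t$
of $V\otimes_FV$ with $F\otimes\calH\otimes\calH$, the right side is
$\calL_r(f\otimes h_s\otimes h_t)$. Hence $\prod_{q\in Q}\calL_{r_q}$ acts as
$D_Q$ does.

Lastly, $F[W]\otimes\calH\otimes\calH$ acts faithfully on
$F\otimes\calH\otimes\calH$. Indeed, applying $\sum A_{st}\otimes h_s\otimes h_t$
to $f\otimes1\otimes1$ recovers every $A_{st}\cdot f$. These determine $A_{st}$,
because the elements of $W$ are distinct automorphisms of the field $F$ and so
are linearly independent over $F$.
\end{proof}

\section{Proof of Lemma \ref{lem:reflect}}\label{sec:lemma}

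Let $P=B\cup BrB$ be the minimal parabolic subgroup of $r=r_\alpha$.

\medskip
\noindent{\bf Rows $(H)$ and $(\calO)$.}
If $rw<w$ then $X^w$ is $P$-stable, so $rZ_w=Z_w$. This is the assertion, since
$p=1$ and $Z_\bot=0$ in row $(H)$, and $p+x=1$ in row $(\calO)$.

If $rw>w$, consider $Y:=P\times^BX^w$, a Zariski locally trivial $X^w$-bundle
over $P/B\cong\PP^1$. The action map $\mu:Y\to X^{rw}$ is $T$-equivariant,
proper and birational. It takes the fibers $Y_0$ and $Y_\infty$ over $B/B$ and
$rB/B$ isomorphically to $X^w$ and $rX^w$.

Let $z$ be a coordinate on $P/B$ with its zero at $B/B$ and its pole at $rB/B$.
It has weight $\alpha$, since $dz$ spans the cotangent line at $B/B$.
Multiplication by $z$ is therefore an isomorphism of equivariant line bundles
$$ \CC_\alpha\otimes\calO_Y(-Y_\infty)\ \cong\ \calO_Y(-Y_0). $$
Capping first Chern classes with $[Y]$, or taking classes in $K$-homology, gives
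$$
\alpha[Y]-[Y_\infty]=-[Y_0],\qquad
e^\alpha\big([\calO_Y]-[\calO_{Y_\infty}]\big)=[\calO_Y]-[\calO_{Y_0}].
$$
Push these forward along $\mu$. Birationality gives $\mu_*[Y]=[X^{rw}]$.
Also $\mu_*[\calO_Y]=[\calO_{X^{rw}}]$, because $Y$ (locally $\CC\times X^w$)
and $X^{rw}$ both have rational singularities, and an equivariant resolution of
$Y$ resolves $X^{rw}$ as well. Rearranging, we get
$$
[rX^w]=[X^w]+\alpha[X^{rw}],\qquad
[\calO_{rX^w}]=e^{-\alpha}[\calO_{X^w}]+(1-e^{-\alpha})[\calO_{X^{rw}}].
$$

\medskip
\noindent{\bf Row $(I)$.}
Write $O_v:=(-1)^{\ell(v)}[\calO_{X^v}]$, so that $Z_w=\sum_{v\leq w}O_v$ by
\eqref{eq:mobius}. By row $(\calO)$, the difference $rO_v-O_v$ equals
$(e^{-\alpha}-1)(O_v+O_{rv})$ if $v<rv$, and is zero otherwise. Therefore
$$
rZ_w-Z_w=(e^{-\alpha}-1)\sum_{v\leq w,\ v<rv}(O_v+O_{rv}).
$$
When $v<rv$, the three conditions $v\leq w$, $v\leq r*w$ and $rv\leq r*w$ are
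equivalent, by the lifting property of Bruhat order
\cite[Proposition 2.2.7]{BB}. So the pairs $\{v,rv\}$ in the sum partition the
Bruhat interval from $e$ to $r*w$, and the sum is $Z_{r*w}$. \qed

\end{document}
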